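\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Ryser hypergraphs without intersecting Ryser subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-partite hypergraph is called $r$-Ryser if its vertex cover number is at least $r-1$ times its matching number.
For $r-1\geq 3$ a prime power, Bishnoi and Pepe constructed $r$-Ryser hypergraphs of any matching number $\nu>1$ without two disjoint intersecting $r$-Ryser subhypergraphs, and asked whether one such subhypergraph must always exist.
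We show that the answer is negative for every sufficiently large $r$ and every $\nu>1$.
An $r$-Ryser hypergraph with matching number $\nu$ always has an intersecting subhypergraph with cover number at least $r-\nu$.
For each fixed $\nu>1$, we prove that this bound is attained for all large even $r$, and for a set of integers $r$ of density one.
\end{abstract}

\section{Introduction}
A hypergraph $\cH$ is \textit{$r$-partite} if its vertices are divided into $r$ \textit{sides} so that each edge has exactly one vertex in each side.
A set of vertices \textit{covers} $\cH$ if it meets all the edges, and the \textit{cover number} $\tau(\cH)$ is the least size of such a set.
The \textit{matching number} $\nu(\cH)$ is the greatest number of pairwise disjoint edges, and $\cH$ is \textit{intersecting} if $\nu(\cH)=1$.
Ryser's conjecture \cite{Henderson71} asserted that $\tau(\cH)\leq (r-1)\nu(\cH)$ whenever $\cH$ is $r$-partite.
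This is K\H{o}nig's theorem for $r=2$ and a theorem of Aharoni \cite{Aharoni} for $r=3$.
In two recent preprints, OpenAI \cite{OAI1,OAI2} gave intersecting counterexamples for infinitely many $r$, including all large $r$ with $r-1$ prime.

An $r$-partite hypergraph with $\tau(\cH)\geq (r-1)\nu(\cH)$ is called \textit{$r$-Ryser}.
Intersecting examples come from projective planes when $r-1$ is a prime power, and further ones were found in \cite{ABPS19,HS17}.
Their disjoint unions are again Ryser hypergraphs, and one may ask to what extent all Ryser hypergraphs arise from intersecting ones.
Haxell, Narins and Szab\'o \cite{HNS18} proved that a $3$-Ryser hypergraph with matching number $\nu$ has $\nu$ disjoint intersecting $3$-Ryser subhypergraphs.
Abu-Khazneh \cite{A16} found by computer that this fails for $r=4$.
Bishnoi and Pepe \cite{BP} then constructed, for every $\nu>1$ and every prime power $r-1\geq 3$, an $r$-Ryser hypergraph with matching number $\nu$ that does not contain two disjoint intersecting $r$-Ryser hypergraphs.

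They asked \cite[Problem 1]{BP} whether every $r$-Ryser hypergraph contains at least one, and noted that a negative answer would refute a conjecture of Lov\'asz.
That conjecture has since been disproved for $r=3$ by Clow, Haxell and Mohar \cite{CHM} and for $r=4$ by Abiad, Garbe, Povill and Spiegel \cite{AGPS}, but to our knowledge the question itself has remained open.
We answer it for all large $r$, with no arithmetic condition.
Write $\iota(\cH)$ for the largest cover number of an intersecting subhypergraph of $\cH$.

\begin{thm}\label{thm:main}
There is a constant $r_0$ such that for all $r\geq r_0$ and all $\nu\geq 2$ there is an $r$-partite hypergraph $\cH$ with $\nu(\cH)=\nu$, $\tau(\cH)=(r-1)\nu$ and $\iota(\cH)\leq r-2$.
In particular, $\cH$ contains no intersecting $r$-Ryser hypergraph.
\end{thm}

There is a simple limit on how small $\iota(\cH)$ can be.
The edges that avoid $\nu(\cH)-1$ given edges of a maximum matching pairwise intersect, so every $r$-partite hypergraph with at least one edge satisfies
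\begin{equation}\label{eq:basic}
\tau(\cH)\leq r(\nu(\cH)-1)+\iota(\cH).
\end{equation}
Thus an $r$-Ryser hypergraph has $\iota(\cH)\geq r-\nu(\cH)$, and Theorem \ref{thm:main} is optimal for $\nu=2$.
Our second result gives equality in \eqref{eq:basic} for every matching number.

\begin{thm}\label{thm:sharp}
Let $p\geq 2$, $\nu\geq 2$ and $d\geq 0$ be integers.
For every sufficiently large multiple $r$ of $p$ there is an $r$-partite hypergraph $\cH$ with
\[\nu(\cH)=\nu,\qquad \tau(\cH)=r\nu-d,\qquad \iota(\cH)=r-d.\]
For $p=2$ it suffices that $r$ exceeds an absolute constant and that $\nu,d\leq r^{1/60}$.
\end{thm}

Take $d=\nu$. Since the product of $1-1/p$ over all primes $p$ is zero, we obtain the following.

\begin{cor}\label{cor:min}
Fix $\nu\geq 2$. The minimum of $\iota(\cH)$ over all $r$-Ryser hypergraphs with matching number $\nu$ equals $r-\nu$ for all large even $r$, and for a set of integers $r$ of natural density one.
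\end{cor}

By \eqref{eq:basic}, these examples have no $r$-Ryser subhypergraph with any matching number between $1$ and $\nu-1$.
Taking $d=2$ and $\nu\geq 3$ instead, we get hypergraphs that exceed Ryser's bound although none of their intersecting subhypergraphs reaches it.

In Section \ref{sec:rainbow} we set up $r$-uniform hypergraphs that are not partite, and colour their vertices with $r$ colours.
The \textit{rainbow} edges, whose vertices have distinct colours, form an $r$-partite hypergraph, and we describe its small covers.
Our first construction applies this when $p$ divides $r$, and our second when $r$ is odd.
The proofs do not use the counterexamples of \cite{OAI1,OAI2}.

\section{Rainbow edges}\label{sec:rainbow}
Fix $p\geq 2$ and let $r$ be large in terms of $p$.
Let $\nu\geq 2$, put $n=(\nu+1)p-1$, and assume that $n\leq r^{1/30}$.
All asymptotic notation refers to $r\to\infty$ and is uniform in $n$.
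Put
\[k=\lfloor r/p\rfloor,\qquad w=\lfloor r^{0.1}\rfloor,\qquad m=\lfloor r^{0.06}\rfloor.\]
For all large $x$ the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}.
Taking $x=k/w-2$, we find a prime $q$ with
\[k=qw+s,\qquad 2w\leq s\leq r^{0.6}.\]
Then $q=(1+o(1))r^{0.9}/p$, so that $s=o(q)$ and $w^2=o(q)$. Also $mn=o(w)$.
We need one result from finite geometry.

\begin{prop}[Jamison \cite{Jamison}, Brouwer--Schrijver \cite{BS}]\label{prop:jamison}
A set of points meeting every line of the affine plane $\mathbb{F}_q^2$ has size at least $2q-1$.
\end{prop}

Our building block $\cG$ combines two intersecting families of Erd\H{o}s and Lov\'asz \cite{EL}.
Its vertex set is the disjoint union of
\begin{itemize}
\item the \textit{core} $[2m]=\{1,\dots,2m\}$;
\item one \textit{tag} $t_A=t_{[2m]\setminus A}$ for each complementary pair of $m$-subsets of the core;
\item the \textit{rows} $R_{m+2},\dots,R_w$, where $|R_i|=i$.
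\end{itemize}
An edge of $\cG$ consists either of a set $A\cup\{t_A\}$ and one vertex of every row, or of a whole row $R_i$ and one vertex of every later row.
The vertices other than tags are called \textit{plain}; there are at most $w^2$ of them.

\begin{lem}\label{lem:block}
$\cG$ is $w$-uniform and intersecting, and $\tau(\cG)=w$.
\end{lem}
\begin{proof}
Only $\tau(\cG)\geq w$ needs a proof. Let $T$ be a cover.
If $T$ contains a row, let $R_i$ be the last one it contains. Then $T$ must meet each later row, and so $|T|\geq w$.
Otherwise $T$ must meet all $w-m-1$ rows and all the sets $A\cup\{t_A\}$.
Suppose that it has $j\leq m$ core vertices.
Then it contains at least $\binom{2m-j}{m}$ tags if $j\geq 1$, and $\frac12\binom{2m}{m}$ tags if $j=0$.
Both numbers are at least $m+1-j$. So $T$ has at least $m+1$ vertices outside the rows, and again $|T|\geq w$.
\end{proof}

Let $\pi_1,\dots,\pi_n$ be disjoint copies of $\mathrm{PG}(2,q)$, each viewed as $\mathbb{F}_q^2$ together with $q+1$ points at infinity.
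By a \textit{line} we mean a line other than the one at infinity.
To each point we attach its own set of vertices, called its \textit{cell}.
The cell of an affine point carries a copy of $\cG$, and the cell of a point at infinity is a copy of $[2s+1]$.

A \textit{strand} of $\pi_a$ is obtained by choosing a line $\ell$ of $\pi_a$, an edge of $\cG$ in each of the $q$ affine cells of $\ell$, and a set $S\subseteq[2s+1]$ in the cell at infinity of $\ell$, and taking the union.
We call $S$ the \textit{tail}. Since $\cG$ is intersecting,
\begin{equation}\label{eq:meet}
\text{two strands of one plane meet if their lines are not parallel, or if their tails meet in $[2s+1]$.}
\end{equation}
For a $p$-subset $I$ of $[n]$, an \textit{edge of type $I$} is a union of strands, one from each $\pi_a$ with $a\in I$, whose tails have total size $r-pqw$. It has exactly $r$ vertices.

We now colour the vertices with $r$ colours.
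Among the colours we set aside three disjoint sets $\Omega_0,\Omega_1,\Omega_2$, where $\Omega_0$ is labelled by $[n]\times[2s+1]$, $\Omega_1$ is labelled by $[n]\times[2m]\times\mathbb{F}_q$, and $|\Omega_2|=2pq$.
Their union $\Omega$ has size $o(r)$.
\begin{itemize}
\item The vertex $j$ of any cell at infinity of $\pi_a$ gets the colour $(a,j)\in\Omega_0$.
\item The core vertex $j$ at the point $(\alpha,\beta)$ of $\pi_a$ gets the colour $(a,j,\alpha+j\beta)\in\Omega_1$.
\item Independently in each affine cell, the row vertices are coloured by a uniformly random injection into the $r-2m$ colours absent from its core. Each tag then independently gets a uniformly random colour absent from the plain vertices of its cell.
\end{itemize}
Every edge of every copy of $\cG$ is rainbow. Put $\gamma=1/(20p)$.

\begin{lem}\label{lem:colouring}
With probability $1-o(1)$ the following statements hold.
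\begin{enumerate}[$(1)$]
\item At most $20$ colours occur on plain vertices of both of any two affine cells. At most $20$ colours of $\Omega_0$ occur on the plain vertices of any affine cell.
\item Let $W$ be a set of at least $3m/2$ core vertices of a cell, and let $c$ be a colour absent from the plain vertices of that cell. Then at least $m$ distinct tags $t_A$ with $A\subseteq W$ have colour $c$.
\item Let $\ell$ be a line of $\pi_a$, and let $c$ be a colour absent from the cores of $\pi_a$. Then $c$ occurs in the rows of at least $w/(3p)$ and at most $w$ cells of $\ell$.
\item Let $1\leq x\leq(1-\gamma)r+1$ be an integer and let $W$ be a set of at most $x$ colours. Then fewer than $x$ rows have all but at most $r^{0.055}$ of their colours in $W\cup\Omega$.
\item Let $W$ be a set of $x$ colours, where $1\leq x\leq\gamma r$. Then any $x$ or fewer rows contain in total fewer than $wx/(4p)$ vertices with colours in $W$.
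\end{enumerate}
\end{lem}
\begin{proof}
The total numbers of cells, rows and lines are each at most $r^2$.
Any $z$ given row vertices all receive colours from a given set $W$ with probability at most $(|W|/(r-2m))^z$.

(1) Two cores share at most one colour.
The probability that seven row vertices of one given cell have colours occurring on plain vertices of another is at most $(2w^4/r)^7=o(r^{-4})$.
As $|\Omega_0|\leq r^{0.65}$, the probability that fourteen row vertices of a given cell have colours in $\Omega_0$ is at most $(2w^2r^{-0.35})^{14}=o(r^{-2})$.

(2) There are at least $2^{m/2-1}$ tags $t_A$ with $A\subseteq W$.
Given the colours of the plain vertices, they have colour $c$ independently, with probability at least $1/r$ each.
By the Chernoff bound the statement fails with probability at most $\exp(-2^{m/2}/(16r))$, and there are at most $4^mr^3$ choices of the cell, $W$ and $c$.

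(3) The number of such cells is binomial with mean $(1+o(1))qw^2/(2r)=(1+o(1))w/(2p)$. So the statement fails for a given line and colour with probability exponentially small in $w$.

(4) Put $\lambda=r^{0.055}$. Choosing $x$ colours, $x$ rows and the exceptional vertices of each row, we bound the probability of failure by
\[\sum_{x\geq1}\left(r^3(w+1)^{\lambda}(1-\gamma/2)^{m-\lambda}\right)^x=o(1).\]

(5) Put $z=\lceil wx/(4p)\rceil$. For given rows and colours the probability of failure is at most $\binom{wx}{z}(1.01\gamma)^z\leq(4.04\,ep\gamma)^z\leq 0.6^z$, and $\sum_{x\geq 1}r^{3x}\,0.6^{wx/(4p)}=o(1)$.
\end{proof}

From now on we fix a colouring with these five properties.
Given a vertex set $T$, the \textit{load} of a cell or of a plane is the number of vertices of $T$ in it.
The load of a line is the sum of the loads of its \textit{affine} cells.

\begin{lem}\label{lem:rainbow}
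Let $T$ be a vertex set and let $I$ be a $p$-subset of $[n]$.
For $a\in I$ let $\ell_a$ be a line of $\pi_a$, and let $S_a$ be a subset of its cell at infinity that avoids $T$, with $\sum_{a\in I}|S_a|=r-pqw$.
Suppose that the lines have total load at most $2pw$, and that each of their affine cells has load at most $w-3m$, with at most one exception.
If there is an exceptional cell, suppose that it contains an edge $f$ of $\cG$ that avoids $T$ and the colours of the sets $S_a$.
Then some rainbow edge with lines $\ell_a$ and tails $S_a$ avoids $T$.
\end{lem}
\begin{proof}
We consider only the $pq$ affine cells of the given lines.
Call such a cell \textit{heavy} if its load exceeds $r^{0.05}$, and \textit{light} otherwise.
There are $O(r^{0.05})$ heavy cells.
We start with the sets $S_a$, together with $f$ if there is an exceptional cell, and extend this rainbow set in three steps.

First we treat the remaining heavy cells one by one.
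By Lemma \ref{lem:colouring}(1), throughout this step every untreated cell has only $O(r^{0.05})=o(m)$ plain vertices whose colours have been used.
In a heavy cell these vertices, the core and the vertices of $T$ number fewer than $w$ in total.
By Lemma \ref{lem:block}, some edge of $\cG$ avoids all of them.
It has no tag because it avoids the core, so all its colours are new, and we add it.
Let $F$ be the set of colours used at the end of this step. Then $|F|=O(s+wr^{0.05})=o(q)$.

Next we choose a set $A\cup\{t_A\}$ in each light cell.
Call a colour outside $F$ \textit{bad} if it occurs on at least $w/(100p)$ vertices of $T$ in our cells. There are at most $200p^2$ bad colours.
Each is absent from the cores of some $\pi_a$ with $a\in I$, so by Lemma \ref{lem:colouring}(3) it is absent from the plain vertices of $q-o(q)$ light cells of $\ell_a$.
Assign the bad colours to distinct such cells.
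To every other light cell assign a colour of $\Omega_2\setminus F$ absent from its plain vertices, keeping all the assigned colours distinct.
This is possible since $2pq>pq+|F|+w^2$.

On any line, $\alpha+j\beta$ is constant for at most one $j\in[2m]$, and is injective for every other $j$.
From the core of each light cell discard this index $j$, if it exists, the vertices of $T$, and the vertices whose colours are bad or lie in $F$.
At least $3m/2$ vertices remain.
By Lemma \ref{lem:colouring}(2), they contain a set $A$ whose tag has the assigned colour and is not in $T$.
We add $A\cup\{t_A\}$.
The resulting set is still rainbow, and it uses every bad colour.

It remains to choose one vertex from each row of each light cell.
Let $\cR$ be the set of these rows and let $L$ be the set of unused colours.
Since an edge has $r$ vertices, $|\cR|=|L|$.
Join a row to a colour if the row has a vertex of that colour outside $T$. A perfect matching in this bipartite graph completes the required edge.
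If there is none, then Hall's theorem gives non-empty sets $X\subseteq\cR$ and $Y\subseteq L$ with no edges between them and with $|X|+|Y|=|L|+1$.

Suppose that $|Y|>\gamma r$, so that $|X|\leq(1-\gamma)r+1$.
In a row of $X$, only $O(r^{0.05})$ vertices lie in $T$ or have a colour that is bad or in $F$.
All its other vertices have colours in $(L\setminus Y)\cup\Omega$.
As $|L\setminus Y|=|X|-1$, this contradicts Lemma \ref{lem:colouring}(4).

Suppose that $|Y|\leq\gamma r$.
No colour of $Y$ is bad or in $F$, so by Lemma \ref{lem:colouring}(3) each of them occurs on at least
\[\frac{w}{3p}-\frac{w}{100p}-O(r^{0.05})\geq\frac{w}{4p}\]
vertices outside $T$ in the rows of $\cR$.
These vertices all lie in the $|Y|-1$ rows of $\cR\setminus X$, which contradicts Lemma \ref{lem:colouring}(5).
\end{proof}

The next lemma provides lines to which this can be applied.

\begin{lem}\label{lem:line}
Let $\cP$ be a family of subsets of $[2s+1]$ with $\tau(\cP)\geq s-w/100$, and let $T$ be a set of at most $k+w/100$ vertices in one plane.
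\begin{enumerate}[$(1)$]
\item If $T$ meets every strand with tail in $\cP$, then it has at least $qw$ vertices in affine cells, and there is a line of load at most $w/50$ in whose cell at infinity $T$ covers $\cP$.
\item Otherwise there is a strand that avoids $T$, has its tail in $\cP$, and lies on a line $\ell$ of load at most $1.2w$. It can be chosen so that either $\ell$ has load at most $w/25$, or the cell at infinity of $\ell$ has load less than $s-w/50$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ be the set of affine points in whose cells $T$ covers $\cG$. Each of these cells has load at least $w$, so $|B|\leq q+s$.

(1) For every line that misses $B$, the set $T$ must cover $\cP$ in the cell at infinity.
If $|B|<q$, then there is such a line in every direction, and $|T|\geq(q+1)(s-w/100)>k+w/100$ because $s\geq 2w$.
So $|B|\geq q$.
By Proposition \ref{prop:jamison} some line misses $B$, and its load is at most $|T|-qw-\tau(\cP)\leq w/50$.

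(2) Let $D$ be the set of points at infinity whose cells have load at least $s-w/50$.
Every line missing $B\cup D$ carries a strand that avoids $T$ and has its tail in $\cP$.
Put $j=q+1-|B|-|D|$, and let $\rho$ be the total load of the affine cells outside $B$.
Since $s-w/50\geq w$, we have
\[\rho\leq jw+0.03w\quad\text{if }D\neq\emptyset,\qquad\qquad \rho\leq jw+s\quad\text{if }D=\emptyset.\]

Suppose first that $j\geq1$ and $\rho\leq1.1jw$.
The $q+1-j$ points of $B\cup D$ meet at most $(q+1-j)q+1$ of our $q^2+q$ lines, so at least $jq-1$ lines miss them.
These lines have average load at most $(q+1)\rho/(jq-1)\leq1.2w$, and we are done.

Now suppose that $j\leq0$ or $\rho>1.1jw$.
If $D\neq\emptyset$, then $j\leq 0$ and $\rho\leq0.03w$, so any strand that avoids $T$ and has its tail in $\cP$ will do.
If $D=\emptyset$, then $jw<10s$ and $\rho\leq11s$.
Thus $T$ meets at most $q+12s<2q-1$ affine cells, and Proposition \ref{prop:jamison} gives a line of load zero.
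\end{proof}

We can now reduce questions about covers to questions about tails.
In each plane fix a point at infinity, and call its cell and the lines through it \textit{vertical}.

\begin{prop}\label{prop:covers}
For each $p$-subset $I$ of $[n]$ and each $a\in I$, let $\cP_{I,a}$ be a family of $s_{I,a}$-subsets of $[2s+1]$, where
\[\sum_{a\in I}s_{I,a}=r-pqw\qquad\text{and}\qquad\tau(\cP_{I,a})\geq s-\frac{w}{100n}.\]
Let $T$ be a set of at most $\nu pk$ vertices that, for every $I$, meets all rainbow edges of type $I$ with tails in the families $\cP_{I,a}$.
Then there are a $(p-1)$-subset $Z$ of $[n]$ and a line $\ell_a$ in each $\pi_a$ with the following properties, where $T_a\subseteq[2s+1]$ is the part of $T$ in the cell at infinity of $\ell_a$.
\begin{enumerate}[$(1)$]
\item $|T|\geq\nu pqw+\sum_{a=1}^n|T_a|$.
\item For $a\in Z$, the line $\ell_a$ is vertical and $|T_a|\leq w/100$.
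\item For any $I$ and any sets $S_a\subseteq[2s+1]\setminus T_a$, $a\in I$, of total size $r-pqw$, some rainbow edge with lines $\ell_a$ and tails $S_a$ avoids $T$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z$ index $p-1$ planes of least load. There are $\nu p$ other planes, so each plane of $Z$ has load at most $|T|/(\nu p+1)\leq(1-1/n)k$.
By averaging, it has a line whose cells, including the one at infinity, have total load at most $(1-1/n)k/q\leq w-3m$.

Let $a\notin Z$, put $I=Z\cup\{a\}$, and suppose that $\pi_a$ has load at most $k+w/100$.
We claim that $T$ meets every strand of $\pi_a$ with tail in $\cP_{I,a}$.
If not, take the line of $\pi_a$ given by Lemma \ref{lem:line}(2), together with the $p-1$ lines just found.
Their total load is at most $2pw$, and at most one of their affine cells has load greater than $w-3m$.
If there is no such cell, choose any tails from the families $\cP_{I,b}$, $b\in I$, that avoid $T$.
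If there is one, then it contains an edge $f$ of $\cG$ avoiding $T$, and all $p$ cells at infinity have load less than $s-w/50$.
By Lemma \ref{lem:colouring}(1), $f$ has at most $21$ colours in $\Omega_0$.
Since $s-w/50+21<\tau(\cP_{I,b})$, we can choose the tails to avoid both $T$ and these colours.
In either case Lemma \ref{lem:rainbow} contradicts the assumption on $T$, which proves the claim.

By the claim and Lemma \ref{lem:line}(1), each of the $\nu p$ planes outside $Z$ has load at least $k-w/(100n)$.
As $|T|\leq\nu pk$, it follows that each of them has load at most $k+w/100$, and that the planes of $Z$ have total load at most $w/100$.
So the claim applies to every $a\notin Z$, and we let $\ell_a$ be the line given by Lemma \ref{lem:line}(1).
For $a\in Z$ let $\ell_a$ be any vertical line.
Then (1) and (2) hold. Every $\ell_a$ has load at most $w/50$, so (3) follows from Lemma \ref{lem:rainbow}.
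\end{proof}

\section{First construction}
Let $p,\nu,d$ be as in Theorem \ref{thm:sharp} and let $r=pk$, so that the tails of an edge have total size $ps$.
We will prescribe a cover of size $r-d$ for each intersecting family of types that needs one, and remove the edges that it misses.
The point is to do this so that no cover of the whole hypergraph can profit twice.

Let $\cQ$ be the set of all intersecting families $Q$ of $p$-subsets of $[n]$ with $\tau(Q)=p$. Put
\[M=(\nu+1)d,\qquad \Delta=M\max_{Q\in\cQ}|Q|+d+1.\]
We assume that
\begin{equation}\label{eq:large}
n\leq r^{1/30},\qquad 200n\Delta\leq w,\qquad \Delta|\cQ|\leq w.
\end{equation}
For fixed $p,\nu,d$ this holds when $r$ is large.
If $p=2$, then $\cQ$ is the set of triangles on $[n]$. For $\nu,d\leq r^{1/60}$ we then have $\Delta=O(r^{1/30})$ and $|\cQ|=O(r^{1/20})$, so \eqref{eq:large} holds once $r$ exceeds an absolute constant.

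For each $Q\in\cQ$ fix $I_Q\in Q$ and $a_Q\in I_Q$.
Let $\deg_Q(a)$ be the number of members of $Q$ containing $a$, and for $a\in[n]$ put
\[\sigma_Q(a)=(s-M|Q|)\,\mathbf{1}_{a\in I_Q}+M\deg_Q(a)-d\,\mathbf{1}_{a=a_Q}.\]
These numbers add up to $ps-d$. They lie in $[s-\Delta,s]$ for $a\in I_Q$, and in $[0,\Delta]$ otherwise.

Inside $[2s-1]$ choose pairwise disjoint sets $K$ and $E_Q$, $Q\in\cQ$, with $|K|=s-2\Delta$ and $|E_Q|=2\Delta$.
Choose sets $C_{Q,a}$ of size $\sigma_Q(a)$ with $K\subseteq C_{Q,a}\subseteq K\cup E_Q$ if $a\in I_Q$, and $C_{Q,a}\subseteq E_Q$ if $a\notin I_Q$.
Let $C_Q$ be the union of the following sets:
\begin{itemize}
\item for each $a\in I_Q$, a strand of $\pi_a$ with a vertical line and with tail $C_{Q,a}$;
\item for each $a\notin I_Q$, the set $C_{Q,a}$ in the vertical cell of $\pi_a$.
\end{itemize}
Thus $|C_Q|=r-d$.
A rainbow edge of type $I$ belongs to our hypergraph $\cH_1$ if all its tails are $s$-subsets of $[2s-1]$ and it meets $C_Q$ for every $Q\in\cQ$ with $I\in Q$.
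This hypergraph is $r$-partite, with the colour classes as its sides.

\begin{lem}\label{lem:upper1}
We have $\nu(\cH_1)\leq\nu$ and $\iota(\cH_1)\leq r-d$.
\end{lem}
\begin{proof}
Any two $s$-subsets of $[2s-1]$ meet, so by \eqref{eq:meet} two edges meet if and only if their types do.
As $n<(\nu+1)p$, we get $\nu(\cH_1)\leq\nu$.
The types occurring in an intersecting subhypergraph form an intersecting family $Q$.
If $\tau(Q)=p$, then $C_Q$ covers the subhypergraph.
Otherwise it is covered by at most $p-1$ strands of size $k$, and $(p-1)k\leq r-d$.
\end{proof}

\begin{lem}\label{lem:lower1}
We have $\tau(\cH_1)\geq r\nu-d$.
\end{lem}
\begin{proof}
Consider a rainbow edge of type $I$ whose tails are $s$-subsets of $[2s-1]$, and suppose that each of its tails on a vertical line meets $K$.
Such an edge belongs to $\cH_1$.
Indeed, if $I\in Q$, then there is some $a\in I\cap I_Q$, and by \eqref{eq:meet} the edge meets the strand of $C_Q$ in $\pi_a$.

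Let $T$ be a cover of $\cH_1$. We may assume that $|T|\leq r\nu$.
The family of $s$-subsets of $[2s-1]$ that meet $K$ has cover number $|K|=s-2\Delta$.
By the previous paragraph, Proposition \ref{prop:covers} applies with every $\cP_{I,a}$ equal to this family.
Let $Z$, $\ell_a$ and $T_a$ be as given there. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{a=1}^n|T_a|\geq\nu ps-d.
\end{equation}

Put $U=\{a:|T_a|<s\}$, so that $Z\subseteq U$.
For $a\in U$, the set $[2s-1]\setminus T_a$ has at least $s$ elements.
We claim that $\ell_a$ is vertical for every $a\in U$.
If it is not, then $a\notin Z$. For each $b\in Z\cup\{a\}$ choose an $s$-subset of $[2s-1]\setminus T_b$, which meets $K$ when $b\in Z$.
Proposition \ref{prop:covers}(3) gives a rainbow edge with these tails that avoids $T$, and it belongs to $\cH_1$ by the first paragraph. This contradiction proves the claim.

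For $Q\in\cQ$ put
\[V_Q=\{a\in U: C_{Q,a}\subseteq T_a\},\qquad Q'=\{I\in Q: I\subseteq V_Q\}.\]
Every $p$-subset $I$ of $U$ lies in some $Q'$.
Otherwise, for each $Q$ containing $I$ we could pick some $a\in I$ and an element of $C_{Q,a}\setminus T_a$.
Since $|\cQ|\leq s$, the chosen elements extend to $s$-sets $S_a\subseteq[2s-1]\setminus T_a$, $a\in I$.
As the lines $\ell_a$ are vertical, Proposition \ref{prop:covers}(3) would again give an edge of $\cH_1$ avoiding $T$.
The $p$-subsets of $U$ have cover number $|U|-p+1$, and therefore
\[N:=n-|U|+\sum_{Q\in\cQ}\tau(Q')\geq\nu p.\]

Suppose that $Q'\neq\emptyset$. For every $J\in Q$ the set $J\cap V_Q$ covers $Q'$, and for $J\in Q'$ it has size $p$. Hence
\[\sum_{a\in V_Q}\sigma_Q(a)\geq(s-M|Q|)\,|I_Q\cap V_Q|+M\sum_{J\in Q}|J\cap V_Q|-d\geq s\,\tau(Q')+M(p-\tau(Q'))-d.\]
For fixed $a$, any two of the sets $C_{Q,a}$ are disjoint or have a union of size at least $s$.
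So for $a\in U$, those contained in $T_a$ are pairwise disjoint.
Let $t$ be the number of $Q$ with $\tau(Q')=p$, and let $u$ be the number with $0<\tau(Q')<p$. Since $M-d=\nu d$, we obtain
\[\sum_{a=1}^n|T_a|\geq s(n-|U|)+\sum_{Q\in\cQ}\sum_{a\in V_Q}\sigma_Q(a)\geq sN-td+u\nu d.\]

Note that $tp\leq N$.
If $N>\nu p$, then the right hand side is at least $(\nu p+1)(s-d)\geq\nu ps$.
If $N=\nu p$ and $u\geq1$, then it is at least $\nu ps$ because $t\leq\nu$.
Finally, let $N=\nu p$ and $u=0$.
Then $|U|=(t+1)p-1$, and the family of all $p$-subsets of $U$ is a union of $t$ intersecting families.
If $t\geq2$, then $|U|\geq2p$, so by the Erd\H{o}s--Ko--Rado theorem \cite{EKR} each of these families has at most a fraction $p/|U|<1/t$ of the $p$-subsets. This is impossible.
So $t\leq1$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:basic} and Lemmas \ref{lem:upper1} and \ref{lem:lower1},
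\[r\nu-d\leq\tau(\cH_1)\leq r(\nu(\cH_1)-1)+\iota(\cH_1)\leq r(\nu-1)+r-d.\]
So equality holds in all three bounds of the two lemmas.
\end{proof}

\section{Second construction}
Now let $r$ be odd and take $p=2$, so that $r=2k+1$ and the two tails of an edge have total size $2s+1$.
Let $\nu\in\{2,3\}$, so that $n=2\nu+1\in\{5,7\}$.
The shorter tail will lie in the plane with the smaller index, and will come from the following partition.

\begin{lem}\label{lem:classes}
For large $s$, the $s$-subsets of $[2s]$ can be partitioned into classes $\cL_1,\dots,\cL_n$, each closed under complementation, such that $\tau(\cL_i)=s-1$ and $\tau(\cL_i\cup\cL_j)=s$ for all $i\neq j$.
Every member of one class covers all the other classes.
\end{lem}
\begin{proof}
Put $D_i=\{i,i+1,\dots,i+s-2\}$.
Say that $i$ is \textit{allowed} for a complementary pair of $s$-sets if neither set contains $D_i$.
Since $D_1$ and $D_3$ meet and their union has size $s+1$, at least one of $1$ and $3$ is allowed for each pair.
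Put each pair, independently, into a uniformly random allowed class. Then $D_i$ covers $\cL_i$.

Let $W\subseteq[2s]$ be an $(s+1)$-set other than $[2s]\setminus D_i$.
Its $s$-subsets lie in $s+1$ distinct pairs. At most two of these subsets contain $D_i$, and at most one misses $D_i$.
So the probability that $W$ contains no member of $\cL_i$ is at most $(1-1/n)^{s-2}$.
This event involves a common pair with at most $2ns(s+1)$ other events of the same kind.
By the local lemma \cite{EL}, there is an outcome in which none of these events occurs.
Then $D_i$ is the only cover of $\cL_i$ of size $s-1$, so $\tau(\cL_i)=s-1$ and $\tau(\cL_i\cup\cL_j)\geq s$.
The remaining statements hold because an $s$-subset of $[2s]$ meets all the others except its complement.
\end{proof}

For distinct $a,b\in[n]$ define a family $\cP_{ab}$ as follows:
\begin{itemize}
\item if $a<b$, then $\cP_{ab}=\cL_b$, except that $\cP_{n-3,n-2}=\cL_1\cup\dots\cup\cL_{n-2}$;
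\item if $a>b$, then $\cP_{ab}$ consists of the $(s+1)$-subsets of $[2s+1]$ that cover $\cP_{ac}$ for every $c>a$.
\end{itemize}
The edges of $\cH_2$ are the rainbow edges of type $\{a,b\}$ with a tail from $\cP_{ab}$ in $\pi_a$ and a tail from $\cP_{ba}$ in $\pi_b$, for all pairs $\{a,b\}$.
Again $\cH_2$ is $r$-partite.

\begin{lem}\label{lem:upper2}
We have $\nu(\cH_2)\leq\nu$ and $\iota(\cH_2)\leq r-2$.
\end{lem}
\begin{proof}
For $b\neq c$, every member of $\cP_{ab}$ meets every member of $\cP_{ac}$. For $a>b$, the family $\cP_{ab}$ is intersecting.
So by \eqref{eq:meet} two edges meet if and only if their types do, and $\nu(\cH_2)\leq\nu$.

The types occurring in an intersecting subhypergraph form a star or a triangle.
For a star with centre $a$, any strand of $\pi_a$ with tail $[s+1]$ is a cover, of size $k+1\leq r-2$.
Consider a triangle $a<b<c$.
If $(b,c)\neq(n-3,n-2)$, then $\tau(\cP_{bc})=s-1$, and $\tau(\cP_{ab}\cup\cP_{ac})\leq s$ because this union omits one of the classes.
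If $(b,c)=(n-3,n-2)$, then $\tau(\cP_{ac})=s-1$, and any member of $\cL_n$ covers $\cP_{ba}\cup\cP_{bc}$.
In either case, two strands in the corresponding planes with these covers as tails cover the subhypergraph, and they have $2k-1=r-2$ vertices.
\end{proof}

\begin{lem}\label{lem:lower2}
We have $\tau(\cH_2)\geq(r-1)\nu$.
\end{lem}
\begin{proof}
Let $T$ be a cover with $|T|\leq 2\nu k=(r-1)\nu$.
Apply Proposition \ref{prop:covers} to the families $\cP_{ab}$, and write $Z=\{z\}$.
It suffices to show that $\sum_{a\neq z}|T_a|\geq2\nu s$.
Let $Y_a$ be the set of those $b$ for which $T_a$ covers $\cP_{ab}$.
By Proposition \ref{prop:covers}(3), for each pair $\{a,b\}$ we have $b\in Y_a$ or $a\in Y_b$.

If $b<a$, then $\cP_{ab}$ contains all $(s+1)$-subsets of $[2s]$, so each of its covers has at least $s$ elements in $[2s]$.
If $A$ is such a cover of size $s$, then $[2s+1]\setminus A\notin\cP_{ab}$, which means that $A\in\cP_{ac}$ for some $c>a$.
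As $\cP_{ac}$ is closed under complementation in $[2s]$, it is not covered by $A$.
Also, the three families $\cP_{n-3,c}$ with $c>n-3$ together contain all $s$-subsets of $[2s]$.
Hence $|T_a|\geq s+1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $Y_a$ contains every $c>a$ and some $b<a$;
\item $a=n-3$ and $Y_a$ contains every $c>a$.
\end{enumerate}

Since $|T_z|\leq w/100$, we have $Y_z=\emptyset$. So $z\in Y_a$ and $|T_a|\geq s-1$ for all $a\neq z$.
We are done unless $|T_u|=s-1$ for some $u\neq z$.
In that case $Y_u=\{z\}$ and $u<z$, by Lemma \ref{lem:classes} and the previous paragraph.
For every $a\notin\{u,z\}$ we then have $u,z\in Y_a$, and so $|T_a|\geq s$.
It remains to find one such $a$ with $|T_a|\geq s+1$.
If $z\neq n$, then (i) holds for $a=n$.
If $z=n$ and $u\neq n-1$, then (i) holds for $a=n-1$.
If $(u,z)=(n-1,n)$, then either $n-3\in Y_{n-2}$ and (i) holds for $a=n-2$, or $n-2\in Y_{n-3}$ and (ii) holds.
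\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\nu\in\{2,3\}$.
For even $r$, apply Theorem \ref{thm:sharp} with $p=2$ and $d=\nu$.
For odd $r$, take $\cH_2$ and, if necessary, delete edges one at a time until the cover number is exactly $(r-1)\nu$.
Since this exceeds $r(\nu-1)$, the matching number is $\nu$, and the bound on $\iota$ is given by Lemma \ref{lem:upper2}.

Any $\nu\geq2$ is a sum of twos and threes, and we take the corresponding disjoint union of these hypergraphs.
Matching numbers and cover numbers add up, while an intersecting subhypergraph lies within one of the parts.
\end{proof}

\section{Concluding remarks}
Corollary \ref{cor:min} does not cover all large $r$ when $\nu\geq3$.
For a large prime $r$, for example, we only know that the minimum lies between $r-\nu$ and $r-2$.

\medskip
\noindent
\textbf{Problem 1}: {\em Fix $\nu\geq3$. Is there, for every large $r$, an $r$-Ryser hypergraph $\cH$ with $\nu(\cH)=\nu$ and $\iota(\cH)=r-\nu$?}

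\medskip
\noindent
Our constant $r_0$ is very large, and we have not tried to reduce it.
For small $r$ we therefore add nothing to the constructions in \cite{A16,BP}, while for $r=3$ there is no example by \cite{HNS18}.

\medskip
\noindent
\textbf{Problem 2}: {\em What is the least $r$ for which some $r$-Ryser hypergraph has no intersecting $r$-Ryser subhypergraph? Is it $4$?}

\end{document}
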